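# A short proof that non-shortest induced paths can be found in polynomial time

Claude

*Autonomous unpublished manuscript*

**Abstract.** Berger, Seymour and Spirkl proved that one can decide in polynomial time whether two vertices of a graph are joined by an induced path that is not a shortest path. We give a self-contained proof consisting of one lemma and a pruned breadth-first search. Earlier proofs reduce to graphs in which every vertex lies on a shortest path between the two vertices, and then use dynamic programming over pairs of paths. We need neither step. The algorithm takes $O(nm^2)\subseteq O(n^5)$ time and linear space, and it finds a path of minimum length among the non-shortest induced paths.

## 1. Introduction

Let $u,v$ be vertices of a finite simple graph $G$ with $n$ vertices and $m\ge1$ edges. A *non-shortest path*, or *NSP*, is an induced $uv$-path of length greater than the distance $d(u,v)$.

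### Previous results

Berger, Seymour and Spirkl [1] gave the first polynomial-time algorithm for deciding whether an NSP exists. Their preprint states the bound $O(n^{16})$; the bound quoted from the journal version in [2, 5] is $O(n^{18})$.

Chiu and Lu [2] gave a simpler $O(n^6)$ algorithm. Theirs is the simplest earlier proof that I know. Using fast matrix multiplication and dynamic connectivity, they improved the time to $\tilde O(n^{2\omega})\subseteq O(n^{4.75})$. Here $\omega<2.372$ is the matrix multiplication exponent, and $\tilde O$ hides polylogarithmic factors. This is the best bound recorded in the recent paper [5].

Both proofs begin by reducing to *straight* graphs, in which every vertex lies on a shortest $uv$-path. Chiu and Lu find a shortest NSP in a straight graph, but point out that the reduction can destroy this optimality in general graphs [2, end of §2].

### What is new

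**Theorem 1.** *Given $G,u,v$, one can find a shortest NSP, or determine that there is no NSP, in $O(nm^2)$ time and $O(n+m)$ space.*

This implies the main theorem of [1], including its time bound. The main contribution is the simpler proof, which dispenses with three of the four lemmas of Chiu and Lu.

| Ingredient | [1] | [2, §2] | Here |
|---|---|---|---|
| Reduction to straight graphs | yes | Lemma 1 | none |
| Dynamic programming for two paths with no edges between them | yes | Lemma 2 | none |
| Confining the middle of a shortest NSP between two distance layers | yes | Lemma 3 | none |
| Rerouting argument | used at both ends | Lemma 4, used at both ends | Lemma 2, used at one end |
| Enumerated in the outer loop | 14 vertices | 4 vertices | one edge |

The rerouting moves in our lemma are adapted from the end of the proof in [1] and from [2, Lemma 4]. The new point is what they prove. In an arbitrary graph, any shortest path from $u$ to an early vertex of an optimal NSP fits the *whole remainder* of that NSP, provided it passes one reachability test. We can therefore grow paths greedily from $u$, keeping only one path for each vertex.

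There is a related idea in work on non-induced next-to-shortest paths in digraphs. Li [4], building on Chen, Wein and Zhang [3], also avoids the reduction to straight graphs, and completes a chosen prefix by one shortest-path computation. The prefixes there are still chosen by a two-path dynamic program.

Sections 2–4 prove Theorem 1 using no outside results. I know of no earlier polynomial-time algorithm for a *shortest* NSP in a general graph. Section 5 is an optional addition: running our searches in batches finds an NSP in $O(n^{4.38})$ time, improving on $O(n^{4.75})$.

## 2. Notation

Paths have a direction, and $|P|$ is the number of edges of $P$. We write $P[a,b]$ for the subpath traversed from $a$ to $b$, backwards if necessary. Juxtaposition denotes concatenation of paths, at a common end or along an edge. The set $N[X]$ consists of the vertices of $X$ and their neighbours. We call $X$ and $Y$ *anticomplete* if no vertex of $Y$ is in $N[X]$.

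We may assume that $G$ is connected. We may also assume that $v$ is a leaf different from $u$: attach a new leaf to $v$ and make it the target. This adds one edge to every induced $uv$-path.

The *height* of a vertex $x$ is $h(x)=d(u,x)$. Heights of adjacent vertices differ by at most one. An edge traversed from $x$ to $y$ *rises* if $h(y)=h(x)+1$, and a path is *rising* if all its edges rise. Rising paths are induced, and the rising paths starting at $u$ are exactly the shortest paths starting at $u$. Hence:

> An NSP is an induced $uv$-path that is not rising.

Since $v$ is a leaf, the last edge of every $uv$-path rises.

A *guard* for a rising edge $tt'$ is a rising path from $t$ to $v$ whose first edge is $tt'$. All guards for $tt'$ have the same length, $h(v)-h(t)$.

## 3. The lemma

Suppose that an NSP exists, and fix a shortest one, $P$. Let $T=P[t,v]$ be its longest rising final subpath, and let $tt'$ be the first edge of $T$. Then $T$ is a guard for $tt'$. Also $t\ne u$, and the edge of $P$ entering $t$ does not rise.

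**Lemma 2.** *Let $x$ be a vertex of $P$ before $t$, and let $A$ be a rising $ux$-path. If $A-x$ is anticomplete to some guard $T^*$ for $tt'$, then $A\,P[x,v]$ is an induced path.*

**Proof.** Let $y$ be the last vertex of $P[x,t]$ in $N[A]$. It comes after $x$. Since $t\notin A$, the choice of $y$ gives $y\notin A$. Let $z$ be the first neighbour of $y$ on $A$. Then
$$W=A[u,z]\,P[y,t]$$
is an induced $ut$-path. As $A$ is a shortest $ux$-path,
$$|W|+|T|\le |P|,\quad\text{with equality only if $z=x$ and $y$ is the successor of $x$ on $P$.}\tag{1}$$

The paths $W$ and $P$ enter $t$ by the same edge. This is clear if $y\neq t$. If $y=t$, then $z=x$ by the hypothesis, and $xt$ is an edge of $P$ because $P$ is induced. So $W$ is not rising.

If $W-t$ is anticomplete to $T-t$, then $WT$ is an NSP. Equality must then hold in (1), so $WT=A\,P[x,v]$ and we are done.

Suppose instead that $W-t$ has a vertex in $N[T-t]$, and let $w$ be the last one. We derive a contradiction in two steps.

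*Step 1: $z\ne x$ and $h(y)<h(z)$.*

Since $P$ is induced, $w$ is not a vertex of $P$ before $t$. So $w$ lies on $A[u,z]$ and $w\ne x$. By the hypothesis, $w\notin N[\{t,t'\}]$. The successor of $w$ on $W$ is therefore not $t$, so it lies outside $N[T-t]$, and hence $w\notin T$.

Let $b$ be the last neighbour of $w$ on $T$. It comes after $t'$, so $h(b)\ge h(t)+2$ and $h(w)>h(t)$. By the choices of $w$ and $b$,
$$Q=W[t,w]\,T[b,v]$$
is an induced path. Note that it runs backwards along $W$.

Let $c$ be the last vertex of minimum height on $Q$. It precedes $w$ on $Q$, because $w$ and all vertices of $T[b,v]$ are higher than $t$. Replace $Q[t,c]$ by a rising $uc$-path. The result $Q'$ is an induced $uv$-path, since its vertices before $c$ are lower than $c$ and its vertices after $c$ are higher than $c$. Moreover,
$$|Q'|=h(c)+|W[c,w]|+1+|T[b,v]|<h(w)+|W[t,w]|+|T|=|W|+|T|\le|P|.$$

By the minimality of $P$, the path $Q'$ is rising. Thus the successor of $w$ on $W$ is lower than $w$. But $w$ lies on the rising path $W[u,z]$, so $w=z$ and its successor is $y$. This proves Step 1.

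*Step 2: there is an NSP shorter than $P$.*

Let $R$ be a shortest $yv$-path in the subgraph induced by the vertices of $P[y,t]$ and $T^*$. Since $z\ne x$, the path $A[u,z]$ is anticomplete to $T^*$. Since $W$ is an induced path, $A[u,z]$ is disjoint from $P[y,t]$, and $zy$ is the only edge between them.

Hence $A[u,z]\,R$ is an induced $uv$-path. It is an NSP because $zy$ does not rise. Its length is at most $|W|+|T^*|=|W|+|T|$, which is less than $|P|$ by (1), as $z\neq x$. This is a contradiction. ∎

## 4. The algorithm

For every rising edge $tt'$ of $G$, run the following search. It marks vertices, and stores one rising $ux$-path $A_x$ for each marked vertex $x$.

> **Search$(t,t')$.** Initially only $u$ is marked, and $A_u$ is the one-vertex path. Process each marked vertex $x$ once, in order of marking:
>
> **(a)** Among the induced $uv$-paths that begin with $A_x$ and leave $x$ by a non-rising edge, record a shortest one, if there is any.
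>
> **(b)** If $A_x$ is anticomplete to some guard for $tt'$, then mark every unmarked neighbour $y$ of $x$ with $h(y)=h(x)+1$, and set $A_y=A_x\,y$.

Output a shortest path among those recorded by all the searches. If none was recorded, report that there is no NSP.

**Proof of Theorem 1.**

*Correctness.* Every recorded path is an NSP. Suppose that an NSP exists, take $P,T,t,t'$ as in Section 3, and consider Search$(t,t')$. For each marked vertex $x$, the path $A_x-x$ is anticomplete to a guard. This is trivial for $x=u$ and follows from (b) otherwise. So Lemma 2 gives:
$$A_x\,P[x,v]\text{ is an induced path for every marked vertex $x$ of $P$ before $t$.}\tag{2}$$

Let $P[u,s]$ be the longest rising initial subpath of $P$. The vertex $s$ comes before $t$, since the edge entering $t$ does not rise.

Suppose that a vertex $x$ of $P$ before $s$ is marked. As $s$ lies strictly between $x$ and $t$, statement (2) shows that $A_x$ is anticomplete to the guard $T$. So, once $x$ has been processed, its successor on $P$ is marked. By induction from $u$, the vertex $s$ is marked.

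By (2), $A_s\,P[s,v]$ is an induced path. It has length $|P|$ and leaves $s$ by a non-rising edge. So step (a) at $s$ records a shortest NSP.

*Running time.* For step (a), put
$$Y=\{y:\ xy\in E(G),\ h(y)\le h(x),\ y\notin N[A_x-x]\},\qquad H=G-(N[A_x]\setminus Y).$$
Every path considered in (a) consists of $A_x$ followed by a path from $Y$ to $v$ in $H$. Conversely, a shortest path from $Y$ to $v$ in $H$ is induced and meets $Y$ only in its first vertex, so appending it to $A_x$ gives a path considered in (a). Thus (a) is one breadth-first search.

The test in (b) asks whether $t,t'\notin N[A_x]$ and $v$ can be reached from $t'$ along rising edges in $G-N[A_x]$. This is another breadth-first search.

There are at most $m$ calls to Search, and each processes at most $n$ vertices in $O(m)$ time apiece. The total is $O(nm^2)$. Storing the paths $A_x$ by parent pointers, and keeping only the best recorded path, takes $O(n+m)$ space. ∎

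## 5. A faster implementation for dense graphs

This section is not needed for Theorem 1. It uses the following result of Nogler, Totschnig and Vassilevska Williams.

**Theorem 3** ([5], the first main theorem)**.** *Given an $n$-vertex graph $G$ and vertex sets $X_1,\dots,X_k$, the components of all the graphs $G[X_j]$ can be computed deterministically in $\tilde O(\mathsf{MM}(k,n,n))$ time. Here $\mathsf{MM}(k,n,n)$ is the time to multiply a $k\times n$ Boolean matrix by an $n\times n$ Boolean matrix.*

**Corollary 4.** *For every fixed $\alpha>\omega$, one can find an NSP, or determine that none exists, in $\tilde O(mn^{\alpha})$ time. In particular, $O(n^{4.38})$ time suffices.*

The NSP found here need not be a shortest one.

**Proof.** Run all the searches simultaneously in at most $n$ rounds. In each round, every unfinished search processes one vertex $x$. Store each set $N[A_x]$ as a vector of $n$ bits, computed from the vector of the parent of $x$. Computing these vectors and the sets $Y$, and marking vertices, takes $O(mn^2)$ time in total.

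Write $X=V(G)\setminus N[A_x]$. Each round has at most $m$ such sets. For $r\le n$, multiplying an $m\times r$ matrix by an $r\times r$ matrix takes $O(mr^{\alpha-1})$ time, by splitting into square blocks.

Step (a) records a path exactly when $v\in X$ and some vertex of $Y$ has a neighbour in the component of $G[X]$ containing $v$. Theorem 3 finds these components for the whole round, and one multiplication by the adjacency matrix finds their neighbourhoods. This costs $\tilde O(mn^{\alpha-1})$. At the first success, construct the path by breadth-first search and stop.

For step (b), let $L_i$ be the set of vertices of height $i$. Let $Z_i$ consist of the vertices of $L_i$ that have a rising path to $v$ in $G[X]$. The test succeeds exactly when $t\in X$ and $t'\in Z_{h(t')}$. We have $Z_i=\varnothing$ for $i>h(v)$, and $Z_{h(v)}=X\cap\{v\}$. For $i<h(v)$, the set $Z_i$ consists of the vertices of $X\cap L_i$ with a neighbour in $Z_{i+1}$. So one matrix product per layer computes these sets for the whole round. Since $\alpha\ge2$, the cost is
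$$\sum_i O\big(m(|L_i|+|L_{i+1}|)^{\alpha-1}\big)=O(mn^{\alpha-1}).$$

Summing over the rounds gives $\tilde O(mn^\alpha)$. Taking $\alpha=2.372$ gives the last assertion. ∎
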